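# The Speed Limit of Unbiased Extremum Seeking for Dynamic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor logarithmic in the number of inputs, how fast extremum seeking (ES) can drive an unknown dynamic plant to its exact optimum. For nonlinear, possibly infinite-dimensional plants with $n$ inputs and transients that decay at rate $\sigma$, the best exponential rate $\lambda^*$ that one deterministic controller can guarantee satisfies

$$\frac{\sigma}{n\,(69+6\lceil\log_2 n\rceil)}\le\lambda^*\le\frac{\sigma}{n}.$$

The left inequality comes from an explicit sampled-data design that converges without bias from the whole operating region. It needs a lower bound on $\sigma$, but no information on the Hessian, the optimal value, or the order of the plant. The right inequality allows arbitrary gains and probing signals, so prescribed-time unbiased ES does not extend from static maps to general dynamic plants. If no lower bound on $\sigma$ is known, every subexponential rate can be guaranteed, but exponential convergence cannot. Finally, we give a second-order plant for which unbiased ES with an exponentially growing demodulation gain diverges from almost every initial state, under every tuning.

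## 1 Introduction

**Background.** Extremum seeking optimizes the steady state of a plant from measurements of its performance alone. Its speed has long been in question. As Oliveira recounts [17], it was argued already in 1958 that ES would be impractically slow for plants with many adjustable parameters and several lags. The stability theory of Krstić and Wang [14], and its non-local extension [18], keep the optimizer slow relative to the plant and give convergence to a neighborhood of the optimum. They leave open how fast a controller can converge to the optimum itself.

### 1.1 Extremum seeking with unbiased convergence

Haring and Johansen [9] obtain asymptotic convergence to the optimum of a nonlinear plant by letting the amplitude and frequency of the perturbation decay. The designs of [8] assume that the optimal value is known. Yilmaz, Diagne and Krstic [22] pair an exponentially decaying perturbation with an exponentially growing demodulation gain. For static maps they prove local unbiased convergence, both exponentially and in prescribed time. Time-varying optima are treated in [23], and unknown delays in series with a static map in [10].

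Theorem 3 of [22] also asserts local exponential convergence for general dynamic plants, at an unspecified small rate. Section 6 shows that this assertion fails. The obstacle is that, near the optimum, a perturbation of size $\alpha$ changes the steady-state output by $O(\alpha^2)$ but generally excites a transient of order $\alpha$. The influence of this linear response on classical ES is known [20]. When the perturbation vanishes, it dominates the measurement.

### 1.2 Extremum seeking on the time scale of the plant

Fast ES is available under structural information, such as a Wiener–Hammerstein form or a known relative degree [7], [13], [15]. For general dynamic plants, the recent design [12] gives local practical convergence. Sampled-data ES [11], [19] needs no such structure: it holds each input for a waiting time and passes the measured value to an optimization routine. A fixed waiting time leaves an error. If the waiting time grows with the required accuracy, then a linearly convergent routine spends time of order $k^2$ on $k$ iterations, and the exponential rate is lost.

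### 1.3 Contributions and organization

This paper has four results.

1. One controller gives exponential unbiased convergence, at a rate of order $\sigma/(n\log(n+1))$, for all plants with decay rate $\sigma$ (Theorem 1).
2. No deterministic controller guarantees a rate above $\sigma/n$ (Theorem 2).
3. Without knowledge of $\sigma$, every subexponential rate can be guaranteed, and exponential convergence cannot (Theorem 3).
4. The scheme of [22] can be unstable for dynamic plants under every tuning (Theorem 4).

To our knowledge, the first two are the first valid exponential unbiased convergence theorem for this general plant class and the first algorithm-independent bound of this kind for ES.

Several ingredients have precedents. Holding the input is the sampled-data idea of [11], [19]. Increasing the working precision geometrically in Newton's method is classical [2]. We update gradients by differences, as in [16], and compute these differences at several precisions, as in multilevel methods [6]. Their dyadic schedule follows Fenwick trees [5] and relaxed multiplication [21]. The speed limit uses the recursion for Hermite–Padé order bases [1], written with Blaschke–Potapov factors. It is related in spirit to time-complexity bounds for worst-case identification [24].

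Section 2 states the problem, Sections 3–6 give the four results, and Section 7 concludes.

## 2 Problem Statement

We consider a time-invariant plant with input $\theta\in\mathbb R^n$, state $x$ in a Banach space, and scalar output $y=h(x)$. Let $\varphi_t(x,\theta)$ be its flow under a constant input. We take the sampling period as the unit of time and write $F=\varphi_1$.

The optimum is sought in a known compact convex set $\Omega$, with $0\in\operatorname{int}\Omega$ after a translation. Let $\Pi$ be the Euclidean projection onto $\Omega$. To leave room for probing, let $U=\{\theta:\operatorname{dist}(\theta,\Omega)\le1\}$.

**Assumption 1** (decay rate $\sigma>0$). There are a bounded set $\mathcal X$, forward invariant under inputs in $U$, a $\mathcal C^2$ map $l:U\to\operatorname{int}\mathcal X$, and a constant $M$ such that

$$\|\varphi_t(x,\theta)-l(\theta)\|\le Me^{-\sigma t}\|x-l(\theta)\|,\qquad x\in\mathcal X,\ \theta\in U,\ t\ge0. \tag{1}$$

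The maps $F$ and $h$ are $\mathcal C^2$ near $\{(l(\theta),\theta):\theta\in U\}$ and $l(U)$, respectively.

**Assumption 2.** The steady-state map $J=h\circ l$ is $\mathcal C^3$. The equation $\Pi(\theta+\nabla J(\theta))=\theta$ has a single solution $\theta^*$ in $\Omega$. This solution is interior, and $H=\nabla^2J(\theta^*)<0$.

These are regional versions of the usual ES assumptions. For $\dot x=f(x,\theta)$ with smooth data, a standard compactness argument gives (1) when $\mathcal X$ is compact, each $l(\theta)$ attracts $\mathcal X$, and the eigenvalues of each linearization have real parts below $-\sigma$. Assumption 2 makes $\theta^*$ the unique maximizer of $J$ on $\Omega$. It does not require concavity.

A *controller* is a deterministic rule that determines $\theta(t)$ from $y|_{[0,t]}$. We require only that the closed loop have a unique solution, with square-integrable input, on each finite interval. The controller *attains the rate* $\lambda$ on a plant if $|\theta(t)-\theta^*|=O(e^{-\lambda t})$ for every initial state in $\mathcal X$. Here $\theta(t)$ is the applied input, including any perturbation.

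Let $\lambda^*(\sigma,n)$ be the supremum of the rates that a single controller attains on all plants satisfying Assumptions 1 and 2. Theorems 1 and 2 together give

$$\frac{\sigma}{3N}\le\lambda^*(\sigma,n)\le\frac\sigma n,\qquad N=n\,(23+2\lceil\log_2n\rceil). \tag{2}$$

## 3 Multilevel Unbiased Extremum Seeker for Dynamic Systems

The design has one parameter, $\sigma_0>0$, and runs in stages $j=0,1,\dots$. Set

$$m=2^{\lceil\log_2n\rceil},\qquad a_j=(3/2)^j(1+\ln n),\qquad \varepsilon_j=e^{-a_j}.$$

Within a stage we drop the index $j$ and define

$$q=\varepsilon^{1/m},\qquad W=\Big\lceil\frac{4a}{\sigma_0}\Big\rceil,\qquad T_r=\Big\lceil\frac{ra}{m\sigma_0}\Big\rceil,\quad r=1,\dots,2m. \tag{3}$$

Thus $e^{-\sigma_0W}\le\varepsilon^4$ and $e^{-\sigma_0T_r}\le q^r$.

An *experiment of level $r$ at $\theta$* first holds the input at $\theta$ for time $W$ and records the final output $Y_0$. Then, for $i=1,\dots,n$, it holds $\theta+\varepsilon^2(e_1+\dots+e_i)$ for time $T_r$ and records the final output $Y_i$. Here $e_i$ is the $i$th unit vector. The experiment lasts $W+nT_r$ and returns

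$$\Gamma_r(\theta)=\varepsilon^{-2}\,[\,Y_1-Y_0\ \ \cdots\ \ Y_n-Y_{n-1}\,]^T. \tag{4}$$

Experiments follow one another without any reset of the plant.

For $1\le k<m$, let $d(k)$ be the largest power of two dividing $k$, and let $k'=k-d(k)$. Put $d(0)=m$. Starting from an arbitrary estimate $\hat\theta\in\Omega$, each stage performs three operations.

**(A) Acquisition.** Measure $G=\Gamma_{2m}(\hat\theta)$. While $|G|>\varepsilon$, and at most $\lceil a^3\rceil$ times, replace $\hat\theta$ by $\Pi(\hat\theta+G/a)$ and measure $G$ again. Call the final pair $(\theta_0,G_0)$.

**(B) Curvature estimation.** Use $n+1$ experiments to form the matrix $P$ with columns

$$Pe_i=\varepsilon^{-1}\big[\Gamma_1(\theta_0+\varepsilon e_i)-\Gamma_1(\theta_0)\big]. \tag{5}$$

If $P$ is singular, replace it by $-I$.

**(C) Refinement.** For $k=0,\dots,m-1$, compute

$$G_k=G_{k'}+\Gamma_{2d(k)}(\theta_k)-\Gamma_{2d(k)}(\theta_{k'})\qquad(\text{only if }k\ge1), \tag{6}$$

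$$\theta_{k+1}=\Pi(\theta_k-P^{-1}G_k). \tag{7}$$

The stage ends by setting $\hat\theta=\theta_m$.

The purpose of (6) is to reuse transients. A short experiment is biased, but its bias is almost the same at two nearby points and nearly cancels in the difference. Long experiments are therefore needed only rarely.

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $0<\sigma_0<\sigma$. The controller (A)–(C) keeps $\theta(t)\in U$. There is a constant $C$ such that, for all $x(0)\in\mathcal X$ and all initial estimates in $\Omega$,*

$$|\theta(t)-\theta^*|+\|x(t)-l(\theta^*)\|\le Ce^{-\lambda t},\qquad t\ge0,\qquad\lambda=\frac{\sigma_0}{3N}. \tag{8}$$

*Moreover, $y(t)-J(\theta^*)=O(e^{-\lambda t})$ as $t\to\infty$.*

**Proof.** Fix $\bar\sigma$ with $\sigma_0\le\bar\sigma<\sigma$. In Steps 1–4, the positive constants $c,C$, the constants in $O(\cdot)$, and the threshold implied by "$a$ large" depend only on the plant, $\Omega$, $n$ and $\bar\sigma$. All inputs lie in $U$ because $\varepsilon+\sqrt n\,\varepsilon^2\le1$. Hence the state stays in $\mathcal X$.

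**Step 1: Outcome of an experiment.** We show that, for $a$ large,

$$\Gamma_r(\theta)=\nabla J(\theta)+E_{T_r}(\theta)+O(\varepsilon^2), \tag{9}$$

where the maps $E_T:U\to\mathbb R^n$ do not depend on the state at the start of the experiment and satisfy

$$|E_{T_r}(\theta)|\le Cq^r,\qquad|E_{T_r}(\theta)-E_{T_r}(\bar\theta)|\le Cq^r|\theta-\bar\theta|. \tag{10}$$

Let $A(\theta)$ and $B(\theta)$ be the derivatives of $F$ with respect to the state and the input at $(l(\theta),\theta)$, and let $g(\theta)=h'(l(\theta))$. Letting $x\to l(\theta)$ in (1) gives $\|A^k\|\le Me^{-\sigma k}$. Differentiating $F(l(\theta),\theta)=l(\theta)$ gives $B=(I-A)l'$. The linearized response to a unit step in input $p$ is therefore

$$g\sum_{i=0}^{k-1}A^iBe_p=\partial_pJ(\theta)-s_p(k,\theta),\qquad s_p(k,\theta)=gA^kl'e_p.$$

The maps $A,g,l'$ are Lipschitz on $U$, and telescoping gives

$$\|A(\theta)^k-A(\bar\theta)^k\|\le kM^2e^{-\sigma(k-1)}\|A(\theta)-A(\bar\theta)\|.$$

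Thus both the supremum norm and the Lipschitz constant of $s_p(k,\cdot)$ are at most $Ce^{-\bar\sigma k}$.

Let $z_k=x-l(\theta)$ at $k$ time units after the initial hold, and let $u_k$ be the input perturbation. By (1), $z_0=O(\varepsilon^4)$. Applying (1) on each of the $n$ remaining intervals shows that $x-l(\theta)=O(\varepsilon^2)$ throughout them.

The equilibrium set is compact, so the second derivatives of $F$ and $h$ are bounded on a uniform neighborhood of it. Hence

$$z_{k+1}=Az_k+Bu_k+O(\varepsilon^4),\qquad y_k=J(\theta)+gz_k+O(\varepsilon^4).$$

Since $\sum_k\|A^k\|$ is uniformly bounded, we obtain, with $T=T_r$,

$$Y_i=J(\theta)+\varepsilon^2\sum_{p=1}^i\big[\partial_pJ(\theta)-s_p((i-p+1)T,\theta)\big]+O(\varepsilon^4).$$

Substitution in (4) gives (9). Each component of $E_T$ is a signed sum of at most $2n$ terms $s_p(k,\cdot)$ with $k\ge T$. This proves (10).

**Step 2: Acquisition.** Let $\Delta(\theta)=J(\theta^*)-J(\theta)$ and $R(\theta)=|\Pi(\theta+\nabla J(\theta))-\theta|$. On $\Omega$,

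$$c|\theta-\theta^*|\le R(\theta)\le|\nabla J(\theta)|\le C|\theta-\theta^*|,\qquad c|\theta-\theta^*|^2\le\Delta(\theta)\le C|\theta-\theta^*|^2. \tag{11}$$

The lower bounds follow from $H<0$ near $\theta^*$, where the projection is inactive, and from compactness elsewhere.

Because $q^{2m}=\varepsilon^2$, each measurement in (A) satisfies $G=\nabla J(\hat\theta)+O(\varepsilon^2)$. Let $s=\Pi(\hat\theta+G/a)-\hat\theta$. The projection inequality gives $G^Ts\ge a|s|^2$. Since $\nabla J$ is Lipschitz, for $a$ large,

$$J(\hat\theta+s)-J(\hat\theta)\ge(a-C)|s|^2-C\varepsilon^2|s|\ge\frac a2|s|^2-\frac{C\varepsilon^4}a.$$

For $\theta\in\Omega$ and any vector $v$, the ratio $|\Pi(\theta+\gamma v)-\theta|/\gamma$ is nonincreasing in $\gamma>0$ [3, Lemma 2.2]. Hence $a|s|\ge R(\hat\theta)-C\varepsilon^2$. Together with (11), this gives

$$\Delta(\hat\theta+s)\le(1-c/a)\Delta(\hat\theta)+C\varepsilon^4/a.$$

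If all $\lceil a^3\rceil$ updates are made, then $\Delta\le Ce^{-ca^2}+C\varepsilon^4=O(\varepsilon^4)$, and so $|G|=O(\varepsilon^2)$. For $a$ large, (A) therefore always ends with $|G_0|\le\varepsilon$. By (11),

$$|\theta_0-\theta^*|=O(\varepsilon),\qquad G_0-\nabla J(\theta_0)=O(\varepsilon^2). \tag{12}$$

**Step 3: Curvature estimation.** Insert (9) in (5). The difference quotient of $\nabla J$ is $He_i+O(\varepsilon)$ by (12). That of $E_{T_1}$ is $O(q)$ by (10). The remainders contribute $O(\varepsilon)$. Since $\varepsilon\le q$, we have $P=H+O(q)$. For $a$ large, $P$ is therefore invertible and

$$\|P^{-1}\|\le C,\qquad\|I-P^{-1}H\|\le Cq. \tag{13}$$

**Step 4: Refinement.** Let $\tilde G_k=G_k-\nabla J(\theta_k)$. We prove by induction that

$$|\theta_k-\theta^*|=O(\varepsilon q^k)\quad(0\le k\le m),\qquad|\tilde G_k|=O(\varepsilon q^{k+d(k)})\quad(0\le k<m). \tag{14}$$

The constants may grow at each induction step, since $m$ does not depend on $a$. The case $k=0$ is (12).

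Let $1\le k<m$. Suppose that the first bound holds up to $k$ and the second holds below $k$. By (6) and (9), with $T=T_{2d(k)}$,

$$\tilde G_k=\tilde G_{k'}+\big[E_T(\theta_k)-E_T(\theta_{k'})\big]+O(\varepsilon^2).$$

Each of the three terms is $O(\varepsilon q^{k+d(k)})$:

- For the first, $d(k')\ge2d(k)$, so $k'+d(k')\ge k+d(k)$.
- For the second, (10) gives the bound $Cq^{2d(k)}\varepsilon q^{k'}$.
- For the third, $\varepsilon^2=\varepsilon q^m$ and $k+d(k)\le m$.

This proves the second bound at $k$. Next, whenever both bounds hold at some $k<m$, nonexpansiveness of $\Pi$ and (13) give

$$|\theta_{k+1}-\theta^*|\le Cq|\theta_k-\theta^*|+C|\theta_k-\theta^*|^2+C|\tilde G_k|=O(\varepsilon q^{k+1}).$$

This proves (14). In particular, the stage ends with $|\hat\theta-\theta^*|=O(\varepsilon^2)$.

**Step 5: Duration of a stage.** For $j$ large, the first measurement of stage $j+1$ satisfies $|G|\le C\varepsilon_j^2\le\varepsilon_j^{3/2}=\varepsilon_{j+1}$. Thus there is an index $j_0$, independent of the initial conditions, from which on (A) consists of one experiment.

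Such a stage has $1+(n+1)+2(m-1)=n+2m$ experiments. Since $\sum_{k=1}^{m-1}d(k)=\frac m2\log_2m$, their levels add up to $2m+(n+1)+2m\log_2m$. Apart from a bounded rounding term, the duration of the stage is

$$\frac a{\sigma_0}\Big[4(n+2m)+\frac nm\big(2m+n+1+2m\log_2m\big)\Big]\le\frac{(N-7)a}{\sigma_0},$$

where we used $n\le m\le2n-1$. After increasing $j_0$, every stage $j\ge j_0$ lasts at most $Na_j/\sigma_0$. The earlier stages have bounded total duration because of the cap in (A). Since $\sum_{i\le j}a_i\le3a_j$, the end time $t_j$ of stage $j$ satisfies

$$t_j\le C+3Na_j/\sigma_0,\qquad\text{and hence}\qquad\varepsilon_j\le Ce^{-\lambda t_j}. \tag{15}$$

**Step 6: Convergence to the optimum.** By (14), every input applied in a stage $j\ge j_0$ is within $C\varepsilon_j$ of $\theta^*$. With (15), this gives the input bound in (8).

After the initial hold of each experiment, the state is within $C\varepsilon_j$ of $l(\theta^*)$ by Step 1. Applying (1) during the holds gives, for $j>j_0$ and $t\in[t_{j-1},t_j]$,

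$$\|x(t)-l(\theta^*)\|\le C\varepsilon_j+C\varepsilon_{j-1}e^{-\sigma(t-t_{j-1})}\le Ce^{-\lambda t}.$$

The last inequality uses (15) and $\lambda\le\sigma$. The earlier stages are covered by enlarging $C$. The output bound follows because $h$ is Lipschitz near $l(\theta^*)$. ∎

The rate in (8) does not depend on $H$, on $M$, or on the order of the plant. The constant $C$ depends on the plant and may be large.

**Remark 1** (known Hessian). If $H$ is known, take $m=1$ and $P=H$, and omit (B). Late stages then last at most $(2n+5)a/\sigma_0$, and the same proof gives the rate $\sigma_0/(6n+15)$. All plants in Theorem 2 below have $H=-I$. With a known Hessian, the optimal rate is therefore $\sigma/n$ up to an absolute constant.

**Remark 2** (measurement errors). Suppose that the output is measured with an error bounded by a known, sufficiently small $\nu$. Replace $a_j$ by $\min\{a_j,\frac14\ln(1/\nu)\}$. Then $\nu\le\varepsilon^4$ in every stage, so (9) still holds. Since $\varepsilon_j^{3/2}\le\varepsilon_{j+1}\le\varepsilon_j$, Steps 2–4 and the bound on the duration of a stage also remain valid. After time $C+(N/\sigma_0)\ln(1/\nu)$, the estimate $\hat\theta$ stays within $O(\nu^{1/2})$ of $\theta^*$, and the applied input stays within $O(\nu^{1/4})$.

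## 4 Speed Limit for Arbitrary Extremum Seekers

The design above probes one input at a time. One might hope to avoid the factor $n$ by probing all inputs at once, with distinct frequencies or chirps. This section shows that the factor is unavoidable.

Let $\mathcal H$ denote the Sobolev space $H^1(0,\infty)$. For $b\in\mathcal H^n$, consider the plant

$$\begin{aligned}\dot\xi&=-\sigma(\xi-\theta),\\ \partial_tz(t,s)&=\partial_sz(t,s)-\sigma z(t,s)+b(s)^T\theta(t),\qquad s>0,\\ y&=z(t,0)-\tfrac12|\xi|^2,\end{aligned} \tag{16}$$

with state $(\xi,z)\in\mathbb R^n\times\mathcal H$ and mild solutions. The left shift is a contraction on $\mathcal H$, and evaluation at $s=0$ is continuous. Hence Assumption 1 holds with $M=1$ and $\mathcal X$ a large ball. From the zero state,

$$y(t)=\int_0^te^{-\sigma s}b(s)^T\theta(t-s)\,ds-\tfrac12|\xi(t)|^2. \tag{17}$$

The steady-state map is $J(\theta)=\theta^T\theta^*(b)-\frac12|\theta|^2$, where

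$$\theta^*(b)=\int_0^\infty e^{-\sigma s}b(s)\,ds.$$

Fix $\rho>0$ so small that $\|b\|\le\rho$ implies $\theta^*(b)\in\operatorname{int}\Omega$. Assumption 2 then holds with $H=-I$.

**Theorem 2.** *There is a constant $c_\sigma>0$, depending only on $\sigma$, such that the following statements hold for every controller and the plants (16) started at zero.*

*(a) For each $t>0$, there is $b$ with $\|b\|\le\rho$ for which $|\theta(t)-\theta^*(b)|\ge c_\sigma\rho\,e^{-\sigma t/n}$.*

*(b) There is a single $b$ with $\|b\|\le\rho$ for which*

$$\limsup_{t\to\infty}\frac1t\ln|\theta(t)-\theta^*(b)|\ge-\frac\sigma n.$$

**Proof.** Call $\beta\in\mathcal H^n$ *invisible* to an input $\theta$ on $[0,t]$ if

$$\int_0^\tau e^{-\sigma s}\beta(s)^T\theta(\tau-s)\,ds=0\qquad\text{for all }\tau\in[0,t].$$

Steps 1 and 2 show that every square-integrable input on $[0,t]$ admits an invisible $\beta$ with

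$$\|\beta\|\le1,\qquad|\theta^*(\beta)|\ge c_\sigma e^{-\sigma t/n}. \tag{18}$$

**Step 1: A determinant bound.** Let $w(\zeta)=\sum_{k<L}w_k\zeta^k$ with $w_k\in\mathbb R^n$. We construct real polynomial $n\times n$ matrices $Q_0,\dots,Q_L$ with three properties:

- $Q_k(\zeta)$ is unitary for $|\zeta|=1$;
- $w(\zeta)^TQ_k(\zeta)$ is divisible by $\zeta^k$;
- $\det Q_k(\zeta)=\zeta^{i}$ for some $0\le i\le k$.

Take $Q_0=I$. Given $Q_k$, let $v^T$ be the coefficient of $\zeta^k$ in $w^TQ_k$. Let $V$ be the orthogonal projection onto the span of $v$, and set

$$Q_{k+1}=Q_k\,(I-V+\zeta V).$$

The new factor is unitary on the unit circle, and its determinant is $\zeta$ or $1$. Since $v^T(I-V)=0$, all three properties hold at $k+1$.

For any $\zeta_0\in(0,1)$, the largest singular value of $Q_L(\zeta_0)$ is at least $|\det Q_L(\zeta_0)|^{1/n}\ge\zeta_0^{L/n}$. Multiply $Q_L$ by a corresponding real unit right singular vector. This gives a vector polynomial $p(\zeta)=\sum_ip_i\zeta^i$ such that

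$$|p(\zeta)|=1\ \text{ for }|\zeta|=1,\qquad\zeta^L\text{ divides }w^Tp,\qquad|p(\zeta_0)|\ge\zeta_0^{L/n}. \tag{19}$$

**Step 2: Passage to continuous time.** Put $u(\tau)=e^{\sigma\tau}\theta(\tau)$. Invisibility means that $\beta^T*u=0$ on $[0,t]$. Let $\ell=t/L$, let $w_k$ be the mean of $u$ on $[k\ell,(k+1)\ell)$, and let $u_L$ be the resulting step function. Then $u_L\to u$ in $L^2(0,t)$ as $L\to\infty$.

Let $\psi(s)$ be zero for $s<0$ and a positive multiple of $se^{-\sigma s}$ for $s\ge0$, normalized in $H^1(\mathbb R)$. Set $c_\sigma=\int_0^\infty e^{-\sigma s}\psi(s)\,ds$. Take $p$ from (19) with $\zeta_0=e^{-\sigma\ell}$, and define

$$\beta_L(s)=\sum_ip_i\,\psi(s-i\ell).$$

Plancherel's theorem and the first property in (19) give $\|\beta_L\|=1$. Next,

$$(\beta_L^T*u_L)(\tau)=\sum_k\Big(\sum_iw_{k-i}^Tp_i\Big)\,(\psi*\mathbf 1_{[0,\ell)})(\tau-k\ell).$$

By the second property, the coefficients with $k<L$ vanish, so this function is zero on $[0,t]$. The third property gives

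$$|\theta^*(\beta_L)|=c_\sigma|p(e^{-\sigma\ell})|\ge c_\sigma e^{-\sigma t/n}.$$

A subsequence of $\beta_L$ converges weakly in $\mathcal H^n$ to some $\beta$. The map $\theta^*(\cdot)$ is bounded, linear and of finite rank, so $\beta$ satisfies (18). Weak convergence of $\beta_L$ and strong convergence of $u_L$ give $(\beta^T*u)(\tau)=0$ for every $\tau\in[0,t]$.

**Step 3: Indistinguishable plants.** Suppose that $\beta$ is invisible on $[0,t]$ to the closed-loop input of plant $b$. By (17), causality and uniqueness, plant $b+\beta$ has the same closed-loop input and output on $[0,t]$.

Apply (18) to the input generated by $b=0$. The two plants $\pm\rho\beta$ produce the same value $\theta(t)$, while their optima are at least $2c_\sigma\rho e^{-\sigma t/n}$ apart. This proves (a).

**Step 4: A single slow plant.** Put $\tau_k=k^2$, $r_k=c_\sigma\rho\,4^{-k}e^{-\sigma\tau_k/n}$ and $b_0=0$. Given $b_{k-1}$, let $\theta^{(k-1)}$ be its closed-loop input. By scaling (18), choose $\beta_k$ invisible to this input on $[0,\tau_k]$, with

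$$\|\beta_k\|\le\rho\,4^{-k},\qquad|\theta^*(\beta_k)|=r_k.$$

Choose the sign in $b_k=b_{k-1}\pm\beta_k$ so that $|\theta^{(k-1)}(\tau_k)-\theta^*(b_k)|\ge r_k$.

The sequence $b_k$ converges to some $b$ with $\|b\|\le\rho/3$. By Step 3, all later inputs agree with $\theta^{(k-1)}$ on $[0,\tau_k]$. Hence $b-b_{k-1}$ is invisible to this input on $[0,\tau_k]$, and the input $\theta$ of plant $b$ agrees with it there as well. Therefore

$$|\theta(\tau_k)-\theta^*(b)|\ge r_k-\sum_{i>k}r_i\ge\tfrac23r_k.$$

Since $\tau_k^{-1}\ln r_k\to-\sigma/n$, statement (b) follows. ∎

The proof applies unchanged to any estimate of $\theta^*$ computed from past measurements. A controller that converged in finite or prescribed time would attain every rate, so no such controller exists for this class.

**Remark 3** (finite-dimensional plants). The functions $s^ke^{-s}$, $k\ge0$, span a dense subspace of $\mathcal H$, and the span of those with $k\le k_0$ is invariant under the left shift. If the components of $b$ lie in such a span, (16) reduces to a linear ODE with a quadratic output and the same $M$ and $\sigma$. Approximating $\pm\rho\beta$ in this way makes the output discrepancy on $[0,t]$ arbitrarily small. Thus (a), with $c_\sigma/2$ in place of $c_\sigma$, holds for ODE plants of unknown order as soon as any positive measurement error is allowed.

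## 5 Extremum Seeking with Unknown Decay Rate

Theorem 1 needs a lower bound on $\sigma$. The next result shows that adaptation cannot replace this information, and identifies what is possible without it.

**Theorem 3.** *(a) Fix an integer $r\ge2$. Consider the plants satisfying Assumptions 1 and 2 that have finite-dimensional linear dynamics and a $\mathcal C^r$ output map. No controller gives exponential convergence to $\theta^*$ on all of them, over all $\sigma>0$, even if the rate may depend on the plant. No controller attains a rate $\lambda>r\sigma$ on all of those with a given decay rate $\sigma$.*

*(b) Let $\chi\ge0$ be nondecreasing with $\chi(t)/t\to0$. There is one controller that gives $|\theta(t)-\theta^*|=O(e^{-\chi(t)})$ on every plant satisfying Assumptions 1 and 2, whatever its decay rate.*

**Proof.**

**Step 1: A reference plant.** For $\kappa>0$, consider the following plant, started at zero:

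$$\dot\xi_i=-\kappa(\xi_i-\xi_{i-1}),\quad i=1,\dots,r+1,\qquad\xi_0=\theta,\qquad y=-\tfrac12|\xi_{r+1}|^2. \tag{20}$$

Its optimum is $0$, and it satisfies Assumption 1 with any decay rate below $\kappa$.

Suppose that a controller attains the rate $\lambda$ on (20), and let $0<r\sigma<\mu<\min\{\lambda,\kappa\}$. Choose a nonzero $\theta^\circ\in\operatorname{int}\Omega$, and put $f(t)=\xi_{r+1}(t)^T\theta^\circ$ along the closed-loop solution. The derivatives of $f$ up to order $r$ are linear combinations of the states. They are therefore continuous, zero at $t=0$, and $O(e^{-\mu t})$.

**Step 2: A slow mode that hides the optimum.** Define $D(z)=f(-\sigma^{-1}\ln z)$ for $0<z\le1$, and $D(z)=0$ otherwise. For $i\le r$, we have $D^{(i)}(z)=O(z^{\mu/\sigma-i})\to0$ as $z\downarrow0$, and $D^{(i)}(1^-)=0$. Hence $D\in\mathcal C^r(\mathbb R)$.

Append the state $\dot z=-\sigma z$, $z(0)=1$, to (20), and replace the output by

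$$y=-\tfrac12|\xi_{r+1}|^2+\xi_{r+1}^T\theta^\circ-D(z).$$

This plant has decay rate $\sigma$ and optimum $\theta^\circ$. The two added output terms cancel along the reference solution. The controller therefore generates the same input, which converges to $0\ne\theta^\circ$.

For the first claim in (a), take $\kappa=1$, and then choose $\sigma$ small in relation to the rate observed on (20). For the second claim, take $\kappa>\lambda$.

**Step 3: Subexponential rates.** Run (A)–(C) with a number $s_j$ in place of $\sigma_0$ during stage $j$. For each fixed $s>0$, we have $\chi(4Na_j/s)\le a_j$ for all large $j$. We can therefore choose $s_j\downarrow0$, depending only on $\chi$ and $n$, so slowly that $\chi(4Na_j/s_j)\le a_j$ for all large $j$.

For any given plant, eventually $s_j\le\sigma/2$. Steps 1–5 of the proof of Theorem 1 then apply with $\bar\sigma=\sigma/2$. For $j$ large, they give

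$$t_j\le C+3Na_j/s_j\le4Na_j/s_j.$$

During stage $j$, it follows that $|\theta(t)-\theta^*|\le Ce^{-a_j}\le Ce^{-\chi(t)}$. ∎

## 6 Instability under a Growing Demodulation Gain

Consider the plant

$$\dot x_1=-x_1+\theta,\qquad\dot x_2=-x_2+x_1,\qquad y=x_1-x_2-\tfrac12x_2^2. \tag{21}$$

Its equilibria $l(\theta)=(\theta,\theta)$ are globally exponentially stable, uniformly in $\theta$, and $J(\theta)=-\theta^2/2$. It satisfies our assumptions and Assumptions 2–4 of [22]. With the perturbation amplitude absorbed in $\alpha(t)=\alpha_0e^{-\lambda t}$, the exponential unbiased seeker of [22] is

$$\begin{aligned}\theta&=\hat\theta+\alpha\sin\omega t,&\dot{\hat\theta}&=K\hat G,\\ \dot\eta&=\omega_h(y-\eta),&\dot{\hat G}&=-\omega_l\hat G+\frac{2\omega_l}\alpha(y-\eta)\sin\omega t.\end{aligned} \tag{22}$$

**Theorem 4.** *For all positive $\alpha_0,\lambda,\omega,\omega_l,\omega_h,K$, the initial states $(x,\hat\theta,\hat G,\eta)$ for which the solution of (21)–(22) exists and is bounded on $[0,\infty)$ form a set of Lebesgue measure zero.*

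Appendix A contains the proof. In particular, no open ball of initial states converges, contrary to [22, Theorem 3]. The proof given there applies a singular perturbation theorem to a vector field containing $(h(x)-J(\theta^*))/\alpha^2$. Away from the quasi-steady state, this term is unbounded as $\alpha\to0$. The results of [22] for static maps are not affected.

## 7 Conclusion

Exponential unbiased ES is possible for general stable dynamic plants, provided that a lower bound on their decay rate is known. The best guaranteed rate is proportional to that decay rate and, up to a logarithm, inversely proportional to the number of inputs.

Two questions remain open. The bounds in (2) differ by a factor $O(\log(n+1))$, which we can remove only when the Hessian is known. Also, the impossibility results concern deterministic controllers, and we do not know how far randomized probing can improve on them.

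## Appendix A: Proof of Theorem 4

**Step 1: Change of variables.** Replace $\eta$ by $w=y-\eta$. This change preserves volume and gives

$$\dot w=\hat\theta+\alpha\sin\omega t-2x_1+x_2-x_2(x_1-x_2)-\omega_hw.$$

The vector field for $\zeta=(w,\hat\theta,\hat G,x_1,x_2)$ has constant divergence $-(2+\omega_l+\omega_h)$.

Fix $R>0$. Let $Z$ be the closed set of initial states whose solutions satisfy $|\zeta(t)|\le R$ for all $t\ge0$, and let $Z(t)$ be its image at time $t$. It suffices to prove that $Z$ has measure zero, and then to take the union over integer $R$.

**Step 2: Scaling.** Choose $\tau_k\to\infty$ with $\sin\omega\tau_k=1$, and put $\kappa=(2K\omega_l/\alpha(\tau_k))^{1/3}$. Let $\Delta$ denote the difference between two solutions starting in $Z$. Define

$$p=\big(\kappa^2\Delta w,\ \kappa\Delta\hat\theta,\ K\Delta\hat G,\ \kappa^{3/2}\Delta x_1,\ \kappa^{3/2}\Delta x_2\big),\qquad s=\kappa(t-\tau_k)\in[0,\sqrt\kappa\,].$$

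On this interval, $2K\omega_l\sin(\omega t)/\alpha(t)=\kappa^3(1+o(1))$ as $k\to\infty$. The additive perturbation cancels in the difference, and the polynomial terms are Lipschitz on the ball of radius $R$. Therefore, uniformly in $s$ and in the two solutions,

$$\frac{dp}{ds}=Sp+o(1)|p|,\qquad Sp=(p_2,p_3,p_1,0,0).$$

**Step 3: Expansion.** The vector $v=(1,1,1,0,0)/\sqrt3$ satisfies $Sv=S^Tv=v$, and $u^TSu\le0$ for every $u\perp v$. Write $p=\varrho v+u$ with $u\perp v$, and let $V=\varrho^2-|u|^2$. Whenever $V\ge0$, we have $|p|^2\le2\varrho^2$. For $k$ large, it follows that

$$\frac{dV}{ds}\ge2\varrho^2-o(1)|p|^2\ge\varrho^2\ge V.$$

If $p(0)$ is a nonzero multiple of $v$, then $V$ stays positive and

$$|p(0)|^2e^{\sqrt\kappa}\le|p(\sqrt\kappa)|^2\le C\kappa^4.$$

**Step 4: Volume estimate.** The condition that $p(0)$ be parallel to $v$ specifies one direction in $\zeta$-space. By Step 3, every line in that direction meets $Z(\tau_k)$ in a set of diameter at most $C\kappa^2e^{-\sqrt\kappa/2}$. Since $Z(\tau_k)$ lies in the ball of radius $R$, Fubini's theorem gives $\operatorname{vol}Z(\tau_k)\le C\kappa^2e^{-\sqrt\kappa/2}$.

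By Liouville's formula [4], the flow multiplies volumes by $e^{-(2+\omega_l+\omega_h)t}$. Hence

$$\operatorname{vol}Z\le Ce^{(2+\omega_l+\omega_h)\tau_k}\,\kappa^2e^{-\sqrt\kappa/2}.$$

Because $\kappa$ is proportional to $e^{\lambda\tau_k/3}$, the right side tends to zero. Thus $\operatorname{vol}Z=0$. ∎
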